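\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathcal P}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\trace}{tr}

\begin{document}

\title[A Three-Point Maximum Principle]{Lipschitz Changes of Variables via\\ a Three-Point Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dimension-free Lipschitz estimate of Colombo, Figalli, and Jhaveri for optimal transports onto compactly supported perturbations of log-concave measures. The proof evaluates the Monge-Amp\`ere equation at three collinear points and never differentiates it. It applies without change to every Lipschitz perturbation.
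\end{abstract}

\maketitle

\section{Introduction}

In \cite{c2}, Caffarelli proved that the optimal transport $T$, for quadratic cost, between two log-concave probability measures $e^{-V(x)}\,dx$ and $e^{-W(x)}\,dx$ on $\R^n$ satisfies
\begin{equation}\label{eqn:caff}
\|\nabla T\|_{L^\infty(\R^n)}\le\sqrt{\Lambda/\lambda}
\end{equation}
as soon as $D^2V\le\Lambda\Id$ and $D^2W\ge\lambda\Id$ with $\lambda,\Lambda>0$. Since $n$ does not appear in \eqref{eqn:caff}, the map $T$ carries log-Sobolev, Poincar\'e, and isoperimetric inequalities from one measure to the other with no dimensional loss.

Colombo, Figalli, and Jhaveri \cite[Theorem 1.1]{cfj} showed that a dimension-free bound survives when the convexity of the target potential is destroyed inside a ball. The purpose of this paper is to give a short proof of their theorem. Writing $\Prob(\R^n)$ for the set of probability measures on $\R^n$, we state it as follows.

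\begin{theorem}\label{thm:main}
Let $0<\lambda\le\Lambda<\infty$, $R>0$, and $\lambda_q\ge0$. Consider $V\in C^{1,1}_{\rm loc}(\R^n)$ with $\lambda\Id\le D^2V\le\Lambda\Id$ a.e., and $q\in C^0_c(B_R)$ with $D^2q\ge-\lambda_q\Id$ as distributions. If $e^{-V(x)}\,dx$ and $e^{-V(x)+c_q-q(x)}\,dx$ belong to $\Prob(\R^n)$, where $c_q\in\R$, then the optimal transport $T$ from the first measure to the second satisfies
\[
\|\nabla T\|_{L^\infty(\R^n)}\le C,
\]
where $C$ depends only on $R,\lambda,\Lambda$, and $\lambda_q$, and not on $n$.
\end{theorem}

In \cite{cfj}, $V$ is also required to be minimal at the origin; we do not need this. The hypotheses on $q$ serve only to show that $q$ is $2\lambda_qR$-Lipschitz, and what we really prove is the following:

\begin{theorem}\label{thm:lip}
Let $\lambda,\Lambda>0$ and $L\ge0$. Consider $V,W,q:\R^n\to\R$ such that $V-\frac\Lambda2|\cdot|^2$ is concave, $W-\frac\lambda2|\cdot|^2$ is convex, and $q$ is $L$-Lipschitz. If $\mu=e^{-V(x)}\,dx$ and $\nu=e^{-W(x)-q(x)}\,dx$ belong to $\Prob(\R^n)$ and have finite second moments, then the optimal transport from $\mu$ to $\nu$ is $C$-Lipschitz, where $C$ depends only on $\lambda,\Lambda$, and $L$.
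\end{theorem}

Theorem~\ref{thm:lip} is also known. Its Gaussian case was conjectured by Fathi, Mikulincer, and Shenfeld \cite{fms}, who proved the analogous bound for the non-optimal map of Kim and Milman \cite{km}. Gw\'o\'zd\'z \cite{g2} recently established it in a more general, anisotropic form. Our contribution is the proof.

We know of two earlier proofs of Theorem~\ref{thm:main}. The one in \cite{cfj} confines the preimage of a ball by means of Talagrand's inequality, differentiates the Monge-Amp\`ere equation twice to obtain a weighted Pogorelov estimate, and treats by a separate argument the case in which the maximum escapes to infinity. The one in \cite{g2}, which builds on \cite{g1}, applies a maximum principle to the first-order Taylor remainder of the potential $\phi$ of $T$. It works with smoothed data and the linearized equation, and uses a spectral estimate for a generalized Schur complement. It also relies on a large-scale bound on $T$ that Gozlan and Sylvestre \cite{gs} obtained by entropic regularization.

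None of these tools is used in our proof. We return to Caffarelli's second difference, let the middle point move along the segment, and maximize
\begin{equation}\label{eqn:F}
F(x_0,x_1,t):=(1-t)\phi(x_0)+t\phi(x_1)-\phi\big((1-t)x_0+tx_1\big)-t(1-t)\,\omega(|x_1-x_0|)
\end{equation}
in all of its variables. Let $r=|x_1-x_0|$. At a positive maximum, varying $t$ shows that the second derivative of $\phi$ along the segment is at least $2\omega(r)/r^2$ at the middle point. Stretching the segment shows that it is at most $\omega''(r)$ at one of the endpoints. We choose $\omega$ so that the first number exceeds the second at the scales where $q$ matters. The Hessians of $\phi$ at the three points then differ by a definite amount, and the strict concavity of $\log\det$ absorbs the perturbation. Only one eigenvalue is needed for this gain, so the dimension plays no role.

Several ingredients come from earlier work. The truncation of the target and Lemma~\ref{lem:infinity} are Caffarelli's \cite{c2}. Three-point functions with a free weight go back to Korevaar's concavity maximum principle \cite{kor}, and inequalities of the form $F\le0$ for transport potentials are studied, by other means, in \cite{gs}. Drawing a strict inequality from a concave modulus is the method of Ishii and Lions \cite{il}. Closest to our argument, Gw\'o\'zd\'z \cite{g1,g2}, following a one-dimensional idea of Kolesnikov \cite{kol}, maximizes jointly over a point and an increment against a nonquadratic penalty and exploits the strict concavity of $\log\det$. The step that we add is the variation in $t$, which gives a lower bound on the Hessian without using third derivatives of $\phi$.

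The constant produced by our proof is doubly exponential in $L^2/\lambda$, whereas that of \cite{g2} is exponential, which is the optimal order. In the Appendix, which is not needed for the theorems above, we explain how one more derivative restores an exponential bound.

\section{Preliminaries}\label{sec:prelim}

We quote two classical results, both qualitative. Recall that an optimal transport from $\mu$ to $\nu$ is a minimizer of $\int|x-T(x)|^2\,d\mu(x)$ under the constraint $T_\#\mu=\nu$. The first result is due to Brenier \cite{b} (see also \cite{mc}).

\begin{theorem}\label{thm:brenier}
Suppose that $\mu,\nu\in\Prob(\R^n)$ have finite second moments and that $\mu$ is absolutely continuous. An optimal transport from $\mu$ to $\nu$ exists and is unique $\mu$-a.e. A map $T$ with $T_\#\mu=\nu$ is optimal if and only if it agrees $\mu$-a.e.\ with the gradient of a convex function $\phi$, called its potential.
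\end{theorem}

The second is Caffarelli's interior regularity theorem \cite{c1}, in the version for unbounded domains of Cordero-Erausquin and Figalli \cite[Theorem 1.1]{cf}. (For $n=1$, it follows by writing $T$ in terms of distribution functions.) Here and below, $B_j$ is the open ball with center $0$ and radius $j$.

\begin{theorem}\label{thm:reg}
Let $f:\R^n\to(0,\infty)$ and $g:\overline B_j\to(0,\infty)$ be locally Lipschitz probability densities with finite second moments. The potential $\phi$ of the optimal transport from $f(x)\,dx$ to $g(y)\,dy$ belongs to $C^2(\R^n)$, the map $T=\nabla\phi$ takes values in $B_j$, and
\begin{equation}\label{eqn:MA}
\det D^2\phi(x)=\frac{f(x)}{g(T(x))}\qquad\forall\,x\in\R^n.
\end{equation}
If $f$ and $g$ are of class $C^{1,1}_{\rm loc}$, then $\phi\in C^3(\R^n)$.
\end{theorem}

In particular, $D^2\phi$ is positive definite everywhere. The last assertion is used only in the Appendix.

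Finally, we fix some notation. For $u:\R^n\to\R$, $x_0,x_1\in\R^n$, and $t\in[0,1]$, we set
\[
x_t:=(1-t)x_0+tx_1\qquad\text{and}\qquad\delta_tu(x_0,x_1):=(1-t)u(x_0)+tu(x_1)-u(x_t).
\]
This difference is nonnegative if $u$ is convex, equals $t(1-t)|x_1-x_0|^2$ if $u=|\cdot|^2$, and is at most $2Lt(1-t)|x_1-x_0|$ in absolute value if $u$ is $L$-Lipschitz. Hence, under the hypotheses of Theorem~\ref{thm:lip},
\begin{equation}\label{eqn:data}
\begin{split}
\delta_tV(x_0,x_1)&\le t(1-t)\,\frac\Lambda2|x_1-x_0|^2,\\
\delta_t(W+q)(y_0,y_1)&\ge t(1-t)\Big(\frac\lambda2|y_1-y_0|^2-2L|y_1-y_0|\Big).
\end{split}
\end{equation}

\section{Lipschitz Changes of Variables onto Truncated Measures}\label{sec:estimate}

We start with three elementary lemmas. The first, due to Caffarelli \cite{c2}, will keep maximum points from escaping to infinity.

\begin{lemma}\label{lem:infinity}
In the setting of Theorem~\ref{thm:reg}, if $|z_k|\to\infty$ and $(h_k)$ is bounded, then $T(z_k+h_k)-T(z_k)\to0$.
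\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $z_k/|z_k|\to\alpha$. Let $y\in\overline B_j$ be a limit point of $T(z_k)$. By the convexity of $\phi$, we have $\langle T(z_k)-T(z),z_k-z\rangle\ge0$ for every $z\in\R^n$. Dividing by $|z_k|$ and passing to the limit gives $\langle y,\alpha\rangle\ge\langle T(z),\alpha\rangle$. The image of $T$ is dense in $B_j$ because $g>0$, so $\langle y,\alpha\rangle\ge j$, that is, $y=j\alpha$. Thus, $T(z_k)\to j\alpha$. The same argument applies to $z_k+h_k$, which has the same limiting direction.
\end{proof}

The second lemma quantifies the strict concavity of $\log\det$ in terms of
\[
\eta(s):=s-1-\log s.
\]
This function is nonnegative on $(0,\infty)$. On $(0,1]$, it decreases from $\infty$ to $0$ and satisfies $\eta(s)\ge(1-s)^2/2$.

\begin{lemma}\label{lem:logdet}
Let $t\in(0,1)$ and $s\in(0,1]$, and let $A,A_0,A_1$ be positive definite symmetric matrices with $(1-t)A_0+tA_1\le A$. If $\langle A_i\alpha,\alpha\rangle\le s\langle A\alpha,\alpha\rangle$ for some $i\in\{0,1\}$ and some vector $\alpha\ne0$, then
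\[
(1-t)\log\det A_0+t\log\det A_1-\log\det A\le-t(1-t)\,\eta(s).
\]
\end{lemma}

\begin{proof}
Multiplying all three matrices by $A^{-1/2}$ on both sides, and replacing $\alpha$ by $A^{1/2}\alpha$, we reduce to $A=\Id$. If $a_{i1},\dots,a_{in}$ are the eigenvalues of $A_i$, the left-hand side equals
\[
\trace\big((1-t)A_0+tA_1-\Id\big)-(1-t)\sum_{k}\eta(a_{0k})-t\sum_k\eta(a_{1k}).
\]
Every term is nonpositive. Moreover, one of the eigenvalues is at most $s$, and it contributes at most $-\min\{t,1-t\}\,\eta(s)\le-t(1-t)\,\eta(s)$.
\end{proof}

The third lemma provides the function $\omega$ in \eqref{eqn:F}.

\begin{lemma}\label{lem:omega}
Let $\kappa>0$, and let $\vartheta:[0,\infty)\to(0,1]$ be a continuous function such that
\[
I:=\int_0^\infty\Big(\frac1{\vartheta(u)}-1\Big)\frac{du}u<\infty.
\]
There exists $\omega\in C^1([0,\infty))\cap C^2((0,\infty))$ with $\omega(0)=0$ such that, for every $r>0$ and for $b=\omega'(r)$,
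\begin{equation}\label{eqn:omega}
\kappa r\le b\le\kappa e^Ir\qquad\text{and}\qquad\omega''(r)=\vartheta(b)\,\frac br\le\vartheta(b)\,\frac{2\omega(r)}{r^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $b>0$, set
\[
\rho(b):=\frac b\kappa\exp\bigg(-\int_b^\infty\Big(\frac1{\vartheta(u)}-1\Big)\frac{du}u\bigg).
\]
The ratio $b/\rho(b)$ is nonincreasing with values in $[\kappa,\kappa e^I]$, and $b\rho'(b)/\rho(b)=1/\vartheta(b)$. So, $\rho$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$. Let $\omega(r):=\int_0^r\rho^{-1}(\tau)\,d\tau$. The bounds on $b$ follow, as does $\omega''(r)=1/\rho'(b)=\vartheta(b)b/r$. Finally, $\omega'(\tau)\ge\tau b/r$ for $\tau\le r$, whence $\omega(r)\ge br/2$.
\end{proof}

We apply Lemma~\ref{lem:omega} with $\kappa$ and $\vartheta(b)\in(0,1]$ defined by
\begin{equation}\label{eqn:choice}
\kappa:=2\sqrt{\Lambda/\lambda}\qquad\text{and}\qquad\eta(\vartheta(b))=\Big(2Lb-\frac\lambda4b^2\Big)^+.
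\end{equation}
The function $\vartheta$ is continuous, equals $1$ for $b\ge8L/\lambda$, and satisfies $1-\vartheta(b)\le2\sqrt{Lb}$. Therefore, $I$ is finite, and it depends only on $\lambda$ and $L$. We can now prove the main estimate.

\begin{proposition}\label{prop:main}
Let $\mu$ and $\nu$ be as in Theorem~\ref{thm:lip}, let $j>0$, and let $\nu_j$ be the normalized restriction of $\nu$ to $B_j$. The potential $\phi$ of the optimal transport $T$ from $\mu$ to $\nu_j$ satisfies
\[
0\le D^2\phi\le\kappa e^I\Id\qquad\text{in }\R^n.
\]
\end{proposition}

\begin{proof}
The functions $V$ and $W+q$ are locally Lipschitz, so Theorem~\ref{thm:reg} applies. It suffices to show that
\[
F(x_0,x_1,t)=\delta_t\phi(x_0,x_1)-t(1-t)\,\omega(|x_1-x_0|)\le0\qquad\text{on }\R^n\times\R^n\times[0,1].
\]
Indeed, the case $t=1/2$ gives $\phi(x+h)+\phi(x-h)-2\phi(x)\le\omega(2|h|)/2\le\kappa e^I|h|^2$ for all $x$ and $h$.

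Suppose that $\sup F>0$. By the convexity of $\phi$ and \eqref{eqn:omega},
\begin{equation}\label{eqn:coercive}
F(x_0,x_1,t)\le t(1-t)\,|x_1-x_0|\Big(|T(x_1)-T(x_0)|-\frac\kappa2|x_1-x_0|\Big).
\end{equation}
Since $|T|\le j$, the distance $|x_1-x_0|$ is bounded along a maximizing sequence. By \eqref{eqn:coercive} and Lemma~\ref{lem:infinity}, so is $x_0$. Hence, $F$ attains a positive maximum at some point $(x_0,x_1,t)$. Necessarily $x_0\ne x_1$ and $0<t<1$, so $F$ is $C^2$ near this point. Write
\[
x_1-x_0=r\alpha\ \text{ with }r>0\text{ and }|\alpha|=1,\qquad b:=\omega'(r),
\]
and set $y_i:=T(x_i)$ and $A_i:=D^2\phi(x_i)$ for $i=0,1$, and $A:=D^2\phi(x_t)$.

The conditions $\nabla_{x_0}F=\nabla_{x_1}F=0$ read $y_0=T(x_t)-tb\alpha$ and $y_1=T(x_t)+(1-t)b\alpha$. Thus,
\begin{equation}\label{eqn:first}
T(x_t)=(1-t)y_0+ty_1\qquad\text{and}\qquad|y_1-y_0|=b.
\end{equation}

Next, we use that three second variations of $F$ are nonpositive. Translating $x_0$ and $x_1$ by the same vector gives
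\begin{equation}\label{eqn:translate}
(1-t)A_0+tA_1\le A.
\end{equation}
Varying $t$ alone gives
\begin{equation}\label{eqn:slide}
2\omega(r)\le r^2\langle A\alpha,\alpha\rangle.
\end{equation}
Replacing $(x_0,x_1)$ by $(x_0-\tau t\alpha,\,x_1+\tau(1-t)\alpha)$ leaves $x_t$ fixed and turns $r$ into $r+\tau$. Differentiating twice at $\tau=0$ and dividing by $t(1-t)$ gives
\begin{equation}\label{eqn:stretch}
t\langle A_0\alpha,\alpha\rangle+(1-t)\langle A_1\alpha,\alpha\rangle\le\omega''(r).
\end{equation}
By \eqref{eqn:stretch}, \eqref{eqn:omega}, and \eqref{eqn:slide}, for at least one $i\in\{0,1\}$,
\[
\langle A_i\alpha,\alpha\rangle\le\omega''(r)\le\vartheta(b)\,\frac{2\omega(r)}{r^2}\le\vartheta(b)\langle A\alpha,\alpha\rangle.
\]

In view of \eqref{eqn:translate}, Lemma~\ref{lem:logdet} applies with $s=\vartheta(b)$. Evaluating \eqref{eqn:MA} at $x_0$, $x_1$, and $x_t$, and using \eqref{eqn:first} and \eqref{eqn:data}, we obtain
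\begin{equation}\label{eqn:three}
\begin{split}
-t(1-t)\,\eta(\vartheta(b))&\ge(1-t)\log\det A_0+t\log\det A_1-\log\det A\\
&=\delta_t(W+q)(y_0,y_1)-\delta_tV(x_0,x_1)\\
&\ge t(1-t)\Big(\frac\lambda2b^2-2Lb-\frac\Lambda2r^2\Big).
\end{split}
\end{equation}
(The normalizing constant of $\nu_j$ cancels in the second line.) Since $b\ge\kappa r>0$, we have $\Lambda r^2/2\le\lambda b^2/8$, and so
\[
\eta(\vartheta(b))\le2Lb-\frac{3\lambda}8b^2<2Lb-\frac\lambda4b^2.
\]
This contradicts \eqref{eqn:choice}.
\end{proof}

\begin{remark}
If $L=0$, then $\vartheta\equiv1$ and $\omega(r)=\kappa r^2/2$, and \eqref{eqn:three} is impossible for every $\kappa>\sqrt{\Lambda/\lambda}$. The same proof therefore yields the sharp constant in \eqref{eqn:caff}.
\end{remark}

\section{Lipschitz and Compactly Supported Perturbations: Proofs of Theorems~\ref{thm:main} and~\ref{thm:lip}}\label{sec:proofs}

It remains to remove the truncation and to check that the perturbations in Theorem~\ref{thm:main} are Lipschitz.

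\begin{proof}[Proof of Theorem~\ref{thm:lip}]
For $j=1,2,\dots$, let $T_j=\nabla\phi_j$ be the optimal transport from $\mu$ to $\nu_j$, with $\phi_j(0)=0$. By Proposition~\ref{prop:main}, each $T_j$ is $C$-Lipschitz with $C:=\kappa e^I$. Integrating $|T_j(0)|\le|T_j(x)|+C|x|$ against $\mu$, we get
\[
|T_j(0)|\le\int_{\R^n}|y|\,d\nu_j(y)+C\int_{\R^n}|x|\,d\mu(x),
\]
which is bounded in $j$. By the Arzel\`a-Ascoli theorem, a subsequence of $\phi_j$ converges in $C^1_{\rm loc}(\R^n)$ to a convex function $\phi$ with $C$-Lipschitz gradient. For bounded continuous $\zeta$, dominated convergence lets us pass to the limit in $\int\zeta(T_j)\,d\mu=\int\zeta\,d\nu_j$. Hence, $(\nabla\phi)_\#\mu=\nu$, and $\nabla\phi$ is the optimal transport by Theorem~\ref{thm:brenier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $q$ is $2\lambda_qR$-Lipschitz (compare \cite[Remark 4.2]{cfj}). Let $p$ be the restriction of $q$ to any line, parametrized by arc length from its point closest to the origin. Then, $p$ has compact support in $(-R,R)$, and $p(\tau)+\lambda_q\tau^2/2$ is convex. The right derivative $p'(\tau)+\lambda_q\tau$ is thus nondecreasing, and it equals $\pm\lambda_qR$ at $\tau=\pm R$. It follows that $|p'|\le2\lambda_qR$ on $[-R,R]$, and hence on $\R$.

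The bounds on $D^2V$ say that $V-\frac\Lambda2|\cdot|^2$ is concave and $V-\frac\lambda2|\cdot|^2$ is convex. In particular, $V$ grows quadratically, and both measures have finite second moments. We conclude by Theorem~\ref{thm:lip} with $W=V-c_q$ and $L=2\lambda_qR$.
\end{proof}

\section{Appendix}\label{sec:appendix}

Here we discuss the size of the constant. From \eqref{eqn:choice}, we have $1/\vartheta\le e^{1+4L^2/\lambda}$. Together with $1-\vartheta(b)\le2\sqrt{Lb}$, this gives $I\le31L\lambda^{-1/2}e^{4L^2/\lambda}$. A better bound comes from the limit of $F/t$ as $t\to0$, which is the penalized Taylor remainder of Gw\'o\'zd\'z \cite{g1,g2}. The next estimate is contained in \cite{g2}, and we follow her method, with Lemma~\ref{lem:infinity} in place of the large-scale bound and a single test direction in place of the Schur complement.

\begin{proposition}
If $V,W\in C^{1,1}_{\rm loc}(\R^n)$, then Theorem~\ref{thm:lip} holds with $C=2\sqrt{\Lambda/\lambda}\,e^{8L^2/\lambda}$. In particular, Theorem~\ref{thm:main} holds with $C=2\sqrt{\Lambda/\lambda}\,e^{32\lambda_q^2R^2/\lambda}$.
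\end{proposition}

\begin{proof}
The limiting argument of Section~\ref{sec:proofs} still works if, in the definition of $\nu_j$, we replace $q$ by smooth $L$-Lipschitz functions converging uniformly to $q$. So, we may assume that the target is $\nu_j$, that $q$ is smooth, and, by Theorem~\ref{thm:reg}, that $\phi\in C^3(\R^n)$. Apply Lemma~\ref{lem:omega} with $\kappa=2\sqrt{\Lambda/\lambda}$ and $\vartheta=1/\sigma$, where $\sigma(b):=1+(2Lb-\lambda b^2/4)^+$. Now $I=8L^2/\lambda$, and it suffices to prove that
\[
G(x,h):=\phi(x+h)-\phi(x)-\langle T(x),h\rangle-\omega(|h|)\le0.
\]

Suppose not. Since $G(x,h)\le|h|\big(|T(x+h)-T(x)|-\kappa|h|/2\big)$, Lemma~\ref{lem:infinity} shows, as before, that $G$ attains a positive maximum at some $(x,h)$. Write $h=r\alpha$ with $r>0$ and $|\alpha|=1$, and set $b=\omega'(r)$, $\sigma=\sigma(b)$, $A=D^2\phi(x)$, and $B=D^2\phi(x+h)$. The first-order conditions are
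\begin{equation}\label{eqn:first-app}
T(x+h)-T(x)=b\alpha=Ah.
\end{equation}
Thus, $\alpha$ is an eigenvector of $A$ with eigenvalue $a:=b/r=\sigma\omega''(r)$. The matrix
\[
N:=-D^2_{xx}G=A-B+\sum_kh_k\,\partial_kD^2\phi(x)
\]
is nonnegative. The second derivative of $G$ in the direction $(\alpha,-m\alpha)$, with $m:=1+\sigma\ge2$, is nonpositive, so
\[
\langle N\alpha,\alpha\rangle\ge\Big(2m-\frac{m^2}\sigma\Big)a+m(m-2)\langle B\alpha,\alpha\rangle\ge\Big(\sigma-\frac1\sigma\Big)a\ge(\sigma-1)a.
\]
Hence, $\trace(A^{-1}N)\ge\sigma-1$. By the concavity of $\log\det$, the function $u:=\log\det D^2\phi$ satisfies
\[
u(x+h)-u(x)-\langle\nabla u(x),h\rangle\le-\trace(A^{-1}N)\le1-\sigma\le\frac\lambda4b^2-2Lb.
\]
On the other hand, by \eqref{eqn:MA} and \eqref{eqn:first-app}, the left-hand side is the first-order Taylor remainder of $W+q$ at $T(x)$ with increment $b\alpha$, minus that of $V$ at $x$ with increment $h$. It is therefore at least
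\[
\frac\lambda2b^2-2Lb-\frac\Lambda2r^2\ge\frac{3\lambda}8b^2-2Lb,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b}
Y. Brenier,
{\em Polar factorization and monotone rearrangement of vector-valued functions},
Comm. Pure Appl. Math. {\bf 44}(4) (1991), 375--417.

\bibitem{c1}
L. A. Caffarelli,
{\em The regularity of mappings with a convex potential},
J. Amer. Math. Soc. {\bf 5}(1) (1992), 99--104.

\bibitem{c2}
L. A. Caffarelli,
{\em Monotonicity properties of optimal transportation and the FKG and related inequalities},
Comm. Math. Phys. {\bf 214}(3) (2000), 547--563; Erratum, {\bf 225}(2) (2002), 449--450.

\bibitem{cfj}
M. Colombo, A. Figalli, and Y. Jhaveri,
{\em Lipschitz changes of variables between perturbations of log-concave measures},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 17} (2017), 1491--1519; arXiv:1510.03687.

\bibitem{cf}
D. Cordero-Erausquin and A. Figalli,
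{\em Regularity of monotone transport maps between unbounded domains},
Discrete Contin. Dyn. Syst. {\bf 39}(12) (2019), 7101--7112.

\bibitem{fms}
M. Fathi, D. Mikulincer, and Y. Shenfeld,
{\em Transportation onto log-Lipschitz perturbations},
Calc. Var. Partial Differential Equations {\bf 63} (2024).

\bibitem{gs}
N. Gozlan and M. Sylvestre,
{\em Global regularity estimates for optimal transport via entropic regularisation},
preprint (2025), arXiv:2501.11382.

\bibitem{g1}
M. Gw\'o\'zd\'z,
{\em Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets},
preprint (2026), arXiv:2608.15906.

\bibitem{g2}
M. Gw\'o\'zd\'z,
{\em Caffarelli estimates under Lipschitz perturbations},
preprint (2026), arXiv:2609.04052.

\bibitem{il}
H. Ishii and P.-L. Lions,
{\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations},
J. Differential Equations {\bf 83}(1) (1990), 26--78.

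\bibitem{km}
Y.-H. Kim and E. Milman,
{\em A generalization of Caffarelli's contraction theorem via (reverse) heat flow},
Math. Ann. {\bf 354}(3) (2012), 827--862.

\bibitem{kol}
A. V. Kolesnikov,
{\em Global H\"older estimates for optimal transportation},
Math. Notes {\bf 88} (2010), 678--695.

\bibitem{kor}
N. J. Korevaar,
{\em Convex solutions to nonlinear elliptic and parabolic boundary value problems},
Indiana Univ. Math. J. {\bf 32}(4) (1983), 603--614.

\bibitem{mc}
R. J. McCann,
{\em Existence and uniqueness of monotone measure-preserving maps},
Duke Math. J. {\bf 80}(2) (1995), 309--323.

\end{thebibliography}
\end{document}
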